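\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\wv}{\mathbf{w}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short construction of the bead model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bead model is a one-parameter family of random interlacing configurations
on $\ZZ\times\RR$, which Boutillier derived from the Gibbs measures of the
honeycomb dimer model. We give a self-contained construction that uses no dimer
theory. A computation with minors of finite matrices, followed by the limit of
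one Riemann sum, yields the determinantal kernel, the Gibbs property and
ergodicity. The form in which the kernel appears then reduces the convergence
of periodic dimer models to the bead model to a single residue.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

A \emph{configuration} is a locally finite subset $\omega$ of $\ZZ\times\RR$.
Its points are \emph{beads}, the line $\{x\}\times\RR$ is \emph{thread} $x$,
and the second coordinate is the \emph{height}. Two threads \emph{alternate} if
their beads have distinct heights and, read from bottom to top, belong in turn
to one and to the other. Let $\Omega$ be the set of configurations such that:
\begin{itemize}
\item the heights on each thread are unbounded above and below;
\item any two neighboring threads alternate.
\end{itemize}
Thus two consecutive beads of a thread enclose exactly one bead of each
adjacent thread. We use the $\sigma$-algebra generated by the numbers of beads
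in bounded Borel sets.

For a bounded Borel set $\Lambda$, the Lebesgue measure $\nu_\Lambda$ on finite
subsets of $\Lambda$ is defined by
\[
\int g\,d\nu_\Lambda=\sum_{k\ge0}\frac1{k!}\int_{\Lambda^k}
g(\{p_1,\dots,p_k\})\,dp_1\cdots dp_k .
\]
Given $\omega\in\Omega$, a finite set $\eta\subset\Lambda$ is \emph{allowed} if
$\eta\cup(\omega\setminus\Lambda)\in\Omega$. A probability measure on $\Omega$
is a \emph{Gibbs measure} if, for every $\Lambda$, the law of
$\omega\cap\Lambda$ given $\omega\setminus\Lambda$ is $\nu_\Lambda$ conditioned
on the allowed sets. All allowed sets have the same number of beads on a given
thread. Indeed, alternation determines from $\omega\setminus\Lambda$ the
difference between these numbers on neighboring threads, and they vanish far
from $\Lambda$. So the conditional law is the uniform law on a subset of a
Euclidean space.

A random configuration has \emph{correlation function} $\rho$ if
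\[
\EE\sum_{\eta\subset\omega\cap\Lambda}g(\eta)=\int g\rho\,d\nu_\Lambda
\]
for all $\Lambda$ and all measurable $g\ge0$. It is \emph{determinantal with
kernel} $K$ if $\rho(\eta)=\det[K(p-q)]_{p,q\in\eta}$.

We give a new proof of the main theorem of Boutillier \cite[Theorem~1]{Bou},
with the kernel of \cite[Theorem~2]{Bou}. Throughout, $\gamma\in(-1,1)$ and
$\sigma=\sqrt{1-\gamma^2}$.

\begin{thm}\label{thm:main}
For each $\gamma$ there is a Gibbs measure $\PP_\gamma$ on $\Omega$, invariant
and ergodic under the translations of $\ZZ\times\RR$, which is determinantal
with kernel
\[
J_\gamma(x,\xi)=
\begin{cases}
\displaystyle\int_{[-1,1]}e^{-\ii\xi\phi}(\gamma+\ii\sigma\phi)^x\,
\frac{d\phi}{2\pi}, & x\ge0,\\[3mm]
\displaystyle-\int_{\RR\setminus[-1,1]}e^{-\ii\xi\phi}(\gamma+\ii\sigma\phi)^x\,
\frac{d\phi}{2\pi}, & x<0.
\end{cases}
\]
These measures are pairwise distinct. Under each of them, every thread carries
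the sine process, with kernel $\sin\xi/(\pi\xi)$ and density $1/\pi$. A
vertical dilation gives such a family for any other density.
\end{thm}

For $x=-1$ the integral is improper, and the value at $(-1,0)$ plays no role.

The proof reads beads as the jumps of particles on a ring of $m$ sites. This
system and its kernel are known from the work of Gordenko \cite{Gor} and
Johnston \cite{Joh}, who obtain the kernel by Kasteleyn theory. In
Section~\ref{sec:ring} we obtain it from the Cauchy--Binet formula and the
identity $\det(I+XY)=\det(I+YX)$. The kernel is an average, over the $m$th
roots of unity, of a function bounded by~$1$. In Section~\ref{sec:limit} this
bound gives convergence in total variation on boxes, which carries the
interlacing and the Gibbs property over to the plane. These two sections prove
Theorem~\ref{thm:main} without using any result on dimers or random matrices.
Section~\ref{sec:comments} compares the argument with earlier ones. In
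Section~\ref{sec:dimers} we also recover the convergence of dimer models to
$\PP_\gamma$ \cite[Theorems~2 and~3]{Bou}.

\section{A finite version of the bead model: particles on a ring}
\label{sec:ring}

\subsection{Correspondence between beads and jumps}

Fix a large integer $m$, and let $\mathcal Z$ be the set of $m$th roots of
unity with real part greater than $\gamma$. With $q=e^{2\pi\ii/m}$, it has the
form $\{q^{-n},\dots,q^{n}\}$, so its cardinality $\ell=2n+1$ is \emph{odd}.
Put $\lambda=\sum_{z\in\mathcal Z}z$, a real number.

Sites and threads are both indexed by $\ZZ_m=\{0,\dots,m-1\}$, taken modulo
$m$, and thread $x$ separates site $x$ from site $x+1$. A \emph{state} is a set
$A$ of $\ell$ occupied sites. A particle may jump across thread $x$, from $x$
to $x+1$, when $x+1$ is vacant. A jump at time $t$ is recorded as a bead
$(x,t)$.

A \emph{history} $(A,\omega)$ consists of a state $A$ at time $-m$ and of the
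set $\omega$ of beads of a finite sequence of such jumps, made at distinct
times in $[-m,m]$. The beads of threads $x-1$ and $x$ are the arrivals at and
the departures from site $x$. Hence neighboring threads alternate.

If $A'$ denotes the final state, we give the history the weight
\begin{equation}\label{eq:weight}
e^{-2m\lambda}\,h(A)\,h(A'),\qquad\text{where}\quad
h(A)=m^{-\ell/2}\prod_{\substack{a,b\in A\\ a<b}}2\sin\frac{\pi(b-a)}m>0 .
\end{equation}
Let $\QQ_m$ be the measure on histories having this density with respect to
counting measure in $A$ and Lebesgue measure in $\omega$. It is invariant under
rotations of the ring, since the factors of $h$ are lengths of chords.

\subsection{Correlations between the jumps}

For $|z|=1$, define
\begin{equation}\label{eq:kappa}
\kappa(z;x,t)=\bigl(\one_{\{\Re z>\gamma\}}-\one_{\{t<0\}}\bigr)\,
z^{x+1}e^{-t(z-\gamma)} .
\end{equation}

\begin{prop}\label{prop:ring}
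$\QQ_m$ is a probability measure, under which $\omega$ is determinantal with
kernel
\[
K_m(x,t)=\frac1m\sum_{z^m=1}\kappa(z;x,t).
\]
\end{prop}

\begin{proof}
Let $H_x(A,B)$ be $1$ if a jump across thread $x$ turns the state $A$ into $B$,
and $0$ otherwise. Put $H=\sum_xH_x$. The $(A,B)$ entry of
$e^{sH}=\sum_r H^rs^r/r!$ is the volume of the set of evolutions from $A$ to
$B$ in time $s$. Take points $p_j=(x_j,t_j)$ with $t_1<\dots<t_k$. Cutting a
history at these times, we see that the correlation function at
$\{p_1,\dots,p_k\}$ is
\begin{equation}\label{eq:rho}
\rho_m=e^{-2m\lambda}\,h^{T}e^{(m+t_1)H}H_{x_1}e^{(t_2-t_1)H}H_{x_2}\cdots
H_{x_k}e^{(m-t_k)H}h .
\end{equation}
For $k=0$ this is the total mass $e^{-2m\lambda}h^Te^{2mH}h$.

\emph{All the factors of \eqref{eq:rho} come from minors.} Write $\wedge M$ for
the matrix of $\ell\times\ell$ minors of $M$. The Cauchy--Binet formula says
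that $\wedge(MM')=(\wedge M)(\wedge M')$. Let $e_0,\dots,e_{m-1}$ be the
standard basis of $\mathbb C^m$, let $E_x=e_xe_{x+1}^T$, and let $S=\sum_xE_x$
be the cyclic shift. Then
\begin{equation}\label{eq:wedge}
\wedge(I+cE_x)=I+cH_x,\qquad \wedge\, e^{tS}=e^{tH}.
\end{equation}
Indeed, in an exterior product of $\ell$ basis vectors, the coefficient of $c$
is obtained by replacing $e_{x+1}$ with $e_x$. The factors need reordering only
when $x=m-1$, and the sign is then $(-1)^{\ell-1}=1$. This proves the first
identity. By linearity, the differential of $\wedge$ at $I$ sends $S$ to $H$.
So the two sides of the second identity are one-parameter groups with the same
generator.

The vectors $(z^a/\sqrt m)_{a\in\ZZ_m}$, for $z^m=1$, form an orthonormal
eigenbasis of $S$, with eigenvalues $z$. Let $F$ be the $m\times\ell$ matrix
whose columns are those with $z\in\mathcal Z$. By Vandermonde's formula, the
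minor of $F$ on the rows $A$ is
\[
m^{-\ell/2}\prod_{a\in A}q^{-na}\prod_{\substack{a,b\in A\\ a<b}}(q^b-q^a)
=\ii^{\ell(\ell-1)/2}\,h(A).
\]
Consequently $h^T(\wedge M)h=\det(F^*MF)$ for every $m\times m$ matrix $M$.

Now replace each $H_{x_j}$ in \eqref{eq:rho} by $I+c_jH_{x_j}$ and apply
\eqref{eq:wedge}. The product between $h^T$ and $h$ becomes
$\wedge(e^{mS}\,\Pi\,e^{mS})$, where
\[
\Pi=(I+c_1u_1v_1)\cdots(I+c_ku_kv_k),\qquad
u_j=e^{t_jS}e_{x_j},\quad v_j=e_{x_j+1}^Te^{-t_jS}.
\]
With $D=\operatorname{diag}(z)_{z\in\mathcal Z}$ we have $e^{mS}F=Fe^{mD}$,
$F^*e^{mS}=e^{mD}F^*$ and $\det e^{mD}=e^{m\lambda}$. Therefore $\rho_m$ is the
coefficient of $c_1\cdots c_k$ in $\det(F^*\Pi F)$. For $k=0$ we find the total
mass $\det(F^*F)=1$.

\emph{Extraction of the coefficient.} Let $U$ have columns $u_j$, let $V$ have
rows $v_j$, and put $C=\operatorname{diag}(c_j)$ and
$N_{ij}=\one_{\{i<j\}}v_iu_j$. Expanding the product gives
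$\Pi=I+U(I-CN)^{-1}CV$. Since $\det(I+XY)=\det(I+YX)$ and $\det(I-CN)=1$,
\[
\det(F^*\Pi F)=\det\bigl(I+(I-CN)^{-1}CVFF^*U\bigr)
=\det\bigl(I+C(VFF^*U-N)\bigr).
\]
Hence $\rho_m=\det(VFF^*U-N)$. Computed in the eigenbasis of $S$, the $(i,j)$
entry of this matrix is
\[
\frac1m\sum_{z^m=1}\bigl(\one_{\{z\in\mathcal Z\}}-\one_{\{t_i<t_j\}}\bigr)
z^{x_i+1-x_j}e^{-(t_i-t_j)z}
=e^{-\gamma t_i}\,K_m(p_i-p_j)\,e^{\gamma t_j}.
\]
The two outer exponentials cancel in the determinant.
\end{proof}

\section{Construction of the Gibbs measures in the plane}\label{sec:limit}

We keep the time $t$ as vertical coordinate, and pass to $\xi=\sigma t$ at the
end.

\subsection{The limiting kernel}

The kernel $K_m$ is a Riemann sum of a piecewise continuous function. It
converges pointwise to
\begin{equation}\label{eq:K}
K(x,t)=\int_0^{2\pi}\kappa(e^{\ii\theta};x,t)\,\frac{d\theta}{2\pi}.
\end{equation}

\begin{lem}\label{lem:kernel}
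We have $|K_m|\le1$ and $|K|\le1$, and $K(x,t)\to0$ as $|t|\to\infty$. Moreover
$K(x,t)=\sigma J_\gamma(x,\sigma t)$ for $(x,t)\ne(-1,0)$.
\end{lem}

\begin{proof}
The bracket in \eqref{eq:kappa} vanishes unless $t(\Re z-\gamma)\ge0$. Thus
$|\kappa|\le1$, and $\kappa\to0$ as $|t|\to\infty$ whenever $\Re z\neq\gamma$.
This gives the first assertions.

Next, $K(x,t)$ is the integral of $z^xe^{-t(z-\gamma)}\,dz/(2\pi\ii)$ from
$\gamma-\ii\sigma$ to $\gamma+\ii\sigma$ along the unit circle, by the right
arc if $t\ge0$ and by the left arc if $t<0$. If $x\ge0$, the integrand is
entire, and we straighten the arc onto its chord. If $x<0$, we push the arc
away from the unit disc, staying on its side of the line $\Re z=\gamma$, where
the exponential is bounded. No pole is met, and infinity contributes nothing
(by Jordan's lemma if $x=-1$). We are left with the part of that line outside
the chord, oriented downward. In both cases, set $z=\gamma+\ii\sigma\phi$.
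\end{proof}

\subsection{Convergence in total variation}

Let $B=B_R=\{-R,\dots,R\}\times[-R,R]$. For $m>2R+1$ we regard it as a subset
of $\ZZ_m\times[-m,m]$. A bounded measurable function $f$ of $\omega\cap B_R$,
for some $R$, is called \emph{local}. By inclusion--exclusion,
\[
f(\omega)=\sum_{\eta\subset\omega\cap B}\tilde f(\eta),\qquad
\tilde f(\eta)=\sum_{\tau\subset\eta}(-1)^{|\eta\setminus\tau|}f(\tau),\qquad
|\tilde f(\eta)|\le2^{|\eta|}\|f\|_\infty .
\]
If a kernel is bounded by $1$, Hadamard's inequality bounds its $k\times k$
determinants by $k^{k/2}$, and
\begin{equation}\label{eq:dom}
\sum_{k\ge0}\frac{c^k\,k^{k/2}}{k!}<\infty\qquad\text{for every }c>0 .
\end{equation}
So any determinantal process with such a kernel and correlation function $\rho$
satisfies
\begin{equation}\label{eq:local}
\EE f=\int\tilde f\rho\,d\nu_B .
\end{equation}
In particular, writing $\EE_m$ for expectation under $\QQ_m$,
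\[
\sup_{\|f\|_\infty\le1}|\EE_mf-\EE_{m'}f|
\le\int2^{|\eta|}\,|\rho_m(\eta)-\rho_{m'}(\eta)|\,d\nu_B(\eta)
\longrightarrow0\qquad(m,m'\to\infty)
\]
by dominated convergence. Hence the law of $\omega\cap B_R$ converges in total
variation for each $R$. The limits are consistent, so Kolmogorov's extension
theorem gives a probability measure $\QQ$ on configurations such that
\begin{equation}\label{eq:conv}
\EE_mf\longrightarrow\EE f\qquad\text{for every local }f.
\end{equation}
From now on $\EE$ refers to $\QQ$. Hadamard's inequality also bounds every
moment of $|\omega\cap B|$ uniformly in $m$. By uniform integrability,
\eqref{eq:conv} extends to sums of a bounded function over the $k$-point
subsets of $\omega\cap B$. Thus $\QQ$ is determinantal with kernel $K$. By
\eqref{eq:local} the kernel determines the measure, so $\QQ$ is translation
invariant.

\subsection{Ergodicity and interlacing}

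Let $f,g$ be local functions in $B$, and let $g_s(\omega)=g(\omega-(0,s))$. For
$s>2R$,
\[
\EE[fg_s]=\iint\tilde f(\eta)\,\tilde g(\eta')\,
\rho\bigl(\eta\cup(\eta'+(0,s))\bigr)\,d\nu_B(\eta)\,d\nu_B(\eta').
\]
As $s\to\infty$, the off-diagonal blocks of the determinant tend to $0$ by
Lemma~\ref{lem:kernel}, so it tends to $\rho(\eta)\rho(\eta')$. The convergence
is dominated, by \eqref{eq:dom} with $c=4|B|$. Hence
$\EE[fg_s]\to\EE f\,\EE g$. Local functions are dense in $L^2$, so $\QQ$ is
mixing under vertical translations, and in particular ergodic.

Each thread has density $K(0,0)=\sigma/\pi>0$. By the ergodic theorem, its
beads are almost surely unbounded above and below. Alternation of neighboring
threads within $B_R$ is a local event of $\QQ_m$-probability $1$, so it has
$\QQ$-probability $1$ by \eqref{eq:conv}. Therefore $\QQ(\Omega)=1$.

\subsection{The Gibbs property}

Let $\Lambda\subset B_r$ and $R>r$. Let $G_R$ be the event that every thread
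$x$ with $|x|\le r$ has a bead with height in $(r,R]$ and another with height
in $[-R,-r)$. These events increase to a set containing $\Omega$. Call
$\eta\subset\Lambda$ \emph{$R$-allowed} if, in
$\eta\cup(\omega\setminus\Lambda)$, neighboring threads alternate within $B_R$.
Both notions involve only the beads in the annulus $B_R\setminus\Lambda$.

Consider two neighboring threads, one of which meets $\Lambda$. On $G_R$, the
lowest and the highest of their beads in $B_R$ lie outside $\Lambda$. So if we
replace $\omega\cap\Lambda$ by an $R$-allowed set, the two threads still
alternate along their whole length. This has two consequences on $G_R$.
\begin{itemize}
\item For $\omega\in\Omega$, the $R$-allowed sets are exactly the allowed sets.
\item For a history $(A,\omega)$, replacing $\omega\cap\Lambda$ by $\eta$ gives
a history exactly when $\eta$ is $R$-allowed, apart from a null set of tied
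heights. The final state is unchanged, because at each site the first move and
the last move are unchanged. So the weight \eqref{eq:weight} is unchanged.
\end{itemize}
Let $\Gamma_Rf(\omega)$ be the $\nu_\Lambda$-average of
$f(\eta\cup(\omega\setminus\Lambda))$ over the $R$-allowed sets, and
$\Gamma f(\omega)$ its average over the allowed sets. An average over a null
set is taken to be $0$. Conditioning on $A$ and $\omega\setminus\Lambda$, the
second point gives, for $f$ local in $B_R$,
\[
\EE_m[\one_{G_R}f]=\EE_m[\one_{G_R}\Gamma_Rf].
\]
Both integrands are local, so the identity holds for $\QQ$ by \eqref{eq:conv}.
By the first point we may then replace $\Gamma_R$ by $\Gamma$. Letting
$R\to\infty$ gives $\EE f=\EE\,\Gamma f$ for every local $f$. Applied to $fg$,
where $g$ is a local function of $\omega\setminus\Lambda$, this shows that
$\Gamma f=\EE[f\mid\omega\setminus\Lambda]$. So $\QQ$ is a Gibbs measure.

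\subsection{End of the proof of Theorem~\ref{thm:main}}

Let $\PP_\gamma$ be the image of $\QQ$ under $(x,t)\mapsto(x,\sigma t)$. A
vertical dilation preserves $\Omega$, invariance, ergodicity and the uniform
conditional laws. By Lemma~\ref{lem:kernel}, the kernel of $\PP_\gamma$ is
$\sigma^{-1}K(x,\xi/\sigma)=J_\gamma(x,\xi)$. Its restriction to one thread is
$J_\gamma(0,\xi)=\sin\xi/(\pi\xi)$.

It remains to distinguish the measures. Let $O$ be the event that, among the
beads of negative height on threads $-1$ and $0$, the highest is on thread
$-1$. Take $G_R$ as above, with $r=1$. The event $O\cap G_R$ is local. For a
history in $G_R$, the event $O$ says that site $0$ is occupied just before time
$0$. By rotation invariance, this site is occupied with probability $\ell/m$,
so
\[
\bigl|\QQ_m(O\cap G_R)-\ell/m\bigr|\le1-\QQ_m(G_R).
\]
Letting $m\to\infty$ and then $R\to\infty$, we get
$\PP_\gamma(O)=\QQ(O)=\arccos(\gamma)/\pi$, which determines $\gamma$. \qed

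\section{Comments on earlier constructions}\label{sec:comments}

\subsection{Other routes to the bead model}

In \cite{Bou}, the measures of the discrete model, with their Gibbs property
and determinantal form, come from the theory of infinite-volume dimer measures
\cite{Ken,KOS}. That theory rests on Kasteleyn's theorem on the torus and on a
limit of Riemann sums with a singular integrand. A second limit then makes the
threads continuous.

Johnston \cite{Joh} avoids the discretization by developing a continuous
Kasteleyn theory. It expresses the measure on a torus as a signed combination
of four Fredholm determinants, and two successive limits lead to the plane.
Metcalfe, O'Connell and Warren \cite{MOW} work with circular threads. They
write the interlacing constraint as a determinant, and compute the kernel on
their cylinder by Johansson's method for products of determinants. The bead
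model is also a bulk limit of finite interlacing arrays and of random matrix
minors \cite{FFN,ANvM,NV}.

In the proof above, interlacing is automatic and the only question of sign is
settled by the parity of $\ell$. All matrices are finite, and there is one
limit, with a bounded integrand.

\subsection{Origin of the ingredients}

Beads are interpreted as jumps in \cite[Section~4.2]{Bou}. The Vandermonde
eigenvector on the ring appears in \cite{KOR}, and the ring dynamics is treated
by free fermions in \cite{PSS}. Up to normalization,
Proposition~\ref{prop:ring} is Theorem~5 of Gordenko \cite{Gor}, proved there
through a degenerating dimer model and extended in \cite{Joh}. She also
observed that the kernel tends to Boutillier's. Our proof of the proposition is
the classical free-fermion computation \cite{LSM}, written with minors; its
last step is a form of Wick's theorem, close in spirit to \cite{BR}. The Gibbs
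property is formulated as in \cite{CGT}. Our contribution is to assemble these
ideas into a complete and elementary proof of Theorem~\ref{thm:main}.

\section{The bead model as a limit of dimer models}\label{sec:dimers}

This section is not needed for Theorem~\ref{thm:main}. It shows that
formula~\eqref{eq:K} also shortens the proofs of the two convergence theorems
of \cite{Bou}.

\subsection{The dimer model in a tentacle}

We take as hypotheses the setting of \cite[Section~5]{Bou}. A planar bipartite
$\ZZ^2$-periodic graph carries positive periodic weights. The threads are the
disjoint horizontal translates of a vertically periodic dual path, and every
edge crossing a thread has its white end on the left. Choose a fundamental
domain lying between two consecutive threads.

Up to translation, finitely many edges $e$ cross a thread. Edge $e$ joins a
white vertex $\wv_e$ of the domain $(0,0)$ to the copy of a black vertex
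$\bv_e$ in the domain $(1,y_e)$, and has real Kasteleyn weight $\mathsf k_e$.
The Fourier transform of the Kasteleyn operator is then
\[
\mathsf K(z,w)=\mathsf K(z,0)+w\sum_e\mathsf k_e\,z^{-y_e}\mathsf E_e ,
\]
where $\mathsf E_e$ is the matrix unit at position $(\wv_e,\bv_e)$. Let $P$ be
its determinant and $Q$ its adjugate. As in the generic case considered in
\cite{Bou}, assume that $P(\cdot,0)$ has a simple real zero $z_0\ne0$ and no
other zero of that modulus, and that
\[
\beta=-\frac{\partial_2P(z_0,0)}{z_0\,\partial_1P(z_0,0)}\neq0 .
\]

Consider the dimer measure with magnetic field
$(\log|z_0|+\beta\gamma\eps,\ \log\eps)$. We use only its defining formula
\cite{KOS}, \cite[Section~5.1]{Bou}. The probability that distinct edges of
types $e_i$, translated by $(x_i,y_i)$, are all dimers is
$\det[L^\eps_{e_ie_j}(x_i-x_j,y_i-y_j)]$, where
\begin{equation}\label{eq:L}
L^\eps_{ee'}(x,y)=\eps\iint_{|z|=|w|=1}z^{-y}w^{x+1}\,
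\Phi_{ee'}(z_0e^{\beta\gamma\eps}z,\eps w)\,
\frac{dz}{2\pi\ii z}\frac{dw}{2\pi\ii w}
\end{equation}
and $\Phi_{ee'}(z,w)=\mathsf k_ez^{-y_e}Q_{\bv_e\wv_{e'}}(z,w)/P(z,w)$. Writing
$z_0$ in place of $|z_0|$ changes \eqref{eq:L} by at most a factor $(-1)^y$,
which leaves the determinants unchanged.

The discrete bead model of \cite[Section~2]{Bou} is the honeycomb case, with
weights $\eps$, $1$ and $e^{\gamma\eps}$. There $\mathsf K(z,w)=1+z+w$,
$z_0=-1$ and $\beta=1$.

\subsection{Convergence of the crossing dimers}

\begin{thm}
For each dimer that crosses a thread and is translated by $(x,y)$, place a bead
at $(x,\sigma\beta\eps y)$. As $\eps\to0$, this point process converges weakly
to $\PP_\gamma$.
\end{thm}

\begin{proof}
Reversing the $y$ axis changes the sign of $\beta$, so we may assume $\beta>0$.
We work in the coordinate $t=\beta\eps y$ and prove convergence to $\QQ$. Put
\[
r_{ee'}=\mathsf k_ez_0^{-y_e}\,Q_{\bv_e\wv_{e'}}(z_0,0)/\partial_2P(z_0,0).
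\]
The adjugate of a singular matrix has rank at most $1$, and Jacobi's formula
for $\partial_2\det\mathsf K$ gives $\sum_er_{ee}=1$. Hence, as in
\cite[Section~5.4]{Bou},
\begin{equation}\label{eq:rank}
\sum_{e_1,\dots,e_k}\det\bigl[r_{e_ie_j}K(p_i-p_j)\bigr]
=\det\bigl[K(p_i-p_j)\bigr].
\end{equation}

We integrate \eqref{eq:L} first in $z$, whereas \cite{Bou} starts with $w$. By
the implicit function theorem, $P(\cdot,W)$ has a simple zero
$z_0(1+\beta W+O(W^2))$ for small $W$. Fix a small $\delta>0$. By Rouch\'e's
theorem, for small $\eps$ and all $|w|=1$, the only possible pole of the
integrand in $e^{-\delta}\le|z|\le e^{\delta}$ is
\[
\zeta=\exp\bigl(\beta\eps(w-\gamma)+O(\eps^2)\bigr).
\]
By analyticity, $|\zeta|=1$ for only finitely many $w$. The residue of
$z^{-1}\Phi_{ee'}(z_0e^{\beta\gamma\eps}z,\eps w)$ at $\zeta$ is
$-\beta r_{ee'}+O(\eps)$. Move the $z$ contour to $|z|=e^{\delta}$ if $y\ge0$,
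and to $|z|=e^{-\delta}$ if $y<0$. We obtain
\[
\frac{L^\eps_{ee'}(x,y)}{\beta\eps}
=\oint\bigl(\one_{\{|\zeta|>1\}}-\one_{\{y<0\}}\bigr)\,w^{x+1}\zeta^{-y}
\bigl(r_{ee'}+O(\eps)\bigr)\frac{dw}{2\pi\ii w}+O(e^{-\delta|y|}),
\]
with constants independent of $x$ and $y$.

This expression is uniformly bounded, because $|\zeta^{-y}|\le1$ wherever the
first bracket is nonzero. If $\beta\eps y\to t\ne0$, the integrand tends almost
everywhere to $r_{ee'}\kappa(w;x,t)$, so the expression tends to
$r_{ee'}K(x,t)$. The same limit holds on the diagonal $x=y=0$, with $t=0$.
There the remainder tends to $0$ as well, since its integrand converges
uniformly to a constant multiple of $w$, whose mean on the circle is zero.

Finally, let $g\colon\ZZ\times\RR\to[0,1]$ be continuous with compact support.
For $p_i=(x_i,t_i)$, put $y_i=\lfloor t_i/(\beta\eps)\rfloor$. The expectation
of $\prod(1-g(p))$, the product being over all beads $p$, equals
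\[
\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{(\ZZ\times\RR)^k}
\prod_{i=1}^kg(x_i,\beta\eps y_i)\sum_{e_1,\dots,e_k}
\det\biggl[\frac{L^\eps_{e_ie_j}(x_i-x_j,y_i-y_j)}{\beta\eps}\biggr]
dp_1\cdots dp_k .
\]
By Hadamard's inequality, \eqref{eq:dom} and \eqref{eq:rank}, this tends to
\[
\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{(\ZZ\times\RR)^k}
\prod_{i=1}^kg(p_i)\,\det[K(p_i-p_j)]\,dp_1\cdots dp_k
=\EE\prod_{p\in\omega}(1-g(p)).
\]
Thus the Laplace functionals converge to that of $\QQ$, which is equivalent to
weak convergence \cite[Section~11.1]{DVJ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANvM} M. Adler, E. Nordenstam and P. van Moerbeke,
The Dyson Brownian minor process, arXiv:1006.2956.

\bibitem{BR} A. Borodin and E. M. Rains,
Eynard--Mehta theorem, Schur process, and their Pfaffian analogs,
\emph{J. Stat. Phys.} \textbf{121} (2005), 291--317.

\bibitem{Bou} C. Boutillier,
The bead model and limit behaviors of dimer models,
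\emph{Ann. Probab.} \textbf{37} (2009), 107--142.

\bibitem{CGT} G. Cannizzaro, H. Giles and F. Toninelli,
The dynamical bead model, arXiv:2610.25348.

\bibitem{DVJ} D. J. Daley and D. Vere-Jones,
\emph{An Introduction to the Theory of Point Processes, Vol.~II}, 2nd ed.,
Springer, 2008.

\bibitem{FFN} B. J. Fleming, P. J. Forrester and E. Nordenstam,
A finitization of the bead process, arXiv:0902.0709.

\bibitem{Gor} A. Gordenko,
Limit shapes of large skew Young tableaux and a modification of the TASEP
process, arXiv:2009.10480.

\bibitem{Joh} S. G. G. Johnston,
Continuous Kasteleyn theory for the bead model,
\emph{J. Eur. Math. Soc.}, doi:10.4171/jems/1728; arXiv:2207.13538.

\bibitem{Ken} R. Kenyon,
Local statistics of lattice dimers,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{33} (1997), 591--618.

\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield,
Dimers and amoebae,
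\emph{Ann. of Math.} \textbf{163} (2006), 1019--1056.

\bibitem{KOR} W. K\"onig, N. O'Connell and S. Roch,
Non-colliding random walks, tandem queues, and discrete orthogonal polynomial
ensembles, \emph{Electron. J. Probab.} \textbf{7} (2002).

\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis,
Two soluble models of an antiferromagnetic chain,
\emph{Ann. Physics} \textbf{16} (1961), 407--466.

\bibitem{MOW} A. P. Metcalfe, N. O'Connell and J. Warren,
Interlaced processes on the circle, arXiv:0804.3142.

\bibitem{NV} J. Najnudel and B. Vir\'ag,
The bead process for beta ensembles, arXiv:1904.00848.

\bibitem{PSS} V. Popkov, G. M. Sch\"utz and D. Simon,
ASEP on a ring conditioned on enhanced flux, arXiv:1007.4892.

\end{thebibliography}

\end{document}
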